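\documentclass{article}

\usepackage{amsthm, amsmath, amssymb, enumitem, hyperref}
\usepackage[a4paper,margin=30mm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Margulis' asymptotics fail for a dense set of Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that on a closed manifold of dimension at least three, every Riemannian metric is a uniform limit of smooth metrics for which the shortest closed geodesics of all free homotopy classes have lengths in a discrete subgroup of $\R$. Hence Margulis' counting formula does not extend to arbitrary metrics on a manifold that admits negative curvature: it fails on a $C^0$-dense set. We also realize the length spectrum of every word metric exactly by a smooth Riemannian metric, and obtain counterexamples to Margulis' formula for the volume of balls. The proofs use horseshoes that are calibrated by a closed $1$-form.
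\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description of main results}
Let $(M,g)$ be a closed connected Riemannian manifold with universal cover $\Mt$ and volume entropy $h$. For a non-trivial free homotopy class $\alpha$ let $L_g(\alpha)$ be the length of a shortest loop in $\alpha$, and let $P_g(t)$ be the number of classes with $L_g(\alpha)\le t$. If $g$ has negative curvature, then by classical theorems of Margulis \cite{Mar69,Mar04}
\begin{align}
 P_g(t)&\sim \frac{e^{ht}}{ht} &&\text{as } t\to\infty, \label{E:M1}\\
 \vol B(x,r)&\sim c(x)\,e^{hr} &&\text{as } r\to\infty,\ \text{for each } x\in\Mt. \label{E:M2}
\end{align}
These formulas have been extended to CAT$(-1)$ spaces with non-arithmetic length spectrum by Roblin \cite{Rob}. Formula \eqref{E:M1} was proved in rank one non-positive curvature by Ricks \cite{Ric}, and for a class of manifolds without conjugate points by Climenhaga, Knieper and War \cite{CKW}, who also survey its history. For \eqref{E:M2} without conjugate points see Wu \cite{Wu}.

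Suppose now only that $M$ admits \emph{some} metric of negative curvature, and let $g$ be arbitrary. Both formulas survive in a coarse form. By Coornaert \cite{Coo} and Coornaert--Knieper \cite{CK} there is a constant $C$ such that, for large $r$ and $t$,
\[
 C^{-1}e^{hr}\le \vol B(x,r)\le Ce^{hr},\qquad C^{-1}e^{ht}/t\le P_g(t)\le Ce^{ht}.
\]
This leaves the question whether \eqref{E:M1} and \eqref{E:M2} themselves hold for every smooth $g$, which as far as we know has not been decided. We show that the answer is no, on every such manifold of dimension at least three.

Call $g$ \emph{arithmetic} if there is $\delta>0$ with $L_g(\alpha)\in\delta\Z$ for all $\alpha$. This is incompatible with \eqref{E:M1}, but it imposes infinitely many exact equations on $g$. Negatively curved metrics on closed manifolds never satisfy them, and neither do strongly hyperbolic metrics on a hyperbolic group that is not virtually free, see Cantrell \cite{Can}. Our main result is that arithmetic metrics are nevertheless dense.

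\begin{introtheorem}\label{T:dense}
Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge3$, and let $\eps>0$. Then there is a smooth arithmetic metric $g$ on $M$ with
\[
 (1-\eps)g_0\le g\le(1+\eps)g_0 .
\]
\end{introtheorem}

The $C^0$-topology cannot be replaced by the $C^2$-topology, in which negative curvature is an open condition. Nor does the theorem hold for $n=2$. On the two-torus $L_g$ is the restriction to $\Z^2$ of a strictly convex norm \cite{Hed,Ban94}, so the second differences of $k\mapsto L_g(k,1)$ are positive and tend to zero.

If we give up closeness to $g_0$, the lengths can be prescribed. For a finite symmetric generating set $S$ of $\Gamma=\pi_1(M)$, let $|\gamma|_S$ be the word length, and let $|\alpha|_S$ be its minimum over the conjugacy class $\alpha$.

\begin{introtheorem}\label{T:word}
Let $M$ be closed and connected of dimension $n\ge3$, let $S$ be a finite symmetric generating set of $\Gamma$, and let $0<\eps<1/10$. Then there are a smooth metric $g$ on $M$ and a point $o\in\Mt$ such that
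\begin{enumerate}[label=\textup{(\alph*)}]
\item $L_g(\alpha)=|\alpha|_S$ for every non-trivial class $\alpha$;
\item $|\gamma|_S\le d_g(o,\gamma o)\le|\gamma|_S+\eps$ for every $\gamma\in\Gamma$;
\item $\vol B(o,k+1-\eps)\le(1+\eps)\vol B(o,k+\eps)$ for every integer $k\ge0$.
\end{enumerate}
\end{introtheorem}

In contrast, Furman \cite{Fur} showed that no word metric is at bounded distance from a negatively curved Riemannian metric. The two theorems answer the question above.

\begin{introcorollary}
Let $M$ be a closed connected manifold of dimension at least three that admits a metric of negative curvature. Then \eqref{E:M1} fails for a $C^0$-dense set of smooth metrics. Moreover, there is a smooth metric for which \eqref{E:M1} fails and \eqref{E:M2} fails for all $x$ in a non-empty open set.
\end{introcorollary}
\begin{proof}
Every metric on $M$ has $h>0$. If $L_g$ takes values in $\delta\Z$, then $P_g$ is constant on each interval $[k\delta,(k+1)\delta)$, which rules out \eqref{E:M1}. For the metric of Theorem \ref{T:word}, $h$ is the growth rate of $S$ by (b). Choose $\eps$ with $1+\eps<e^{h(1-4\eps)}$. If $d_g(x,o)<\eps$, then (c) gives $\vol B(x,k+1-2\eps)\le(1+\eps)\vol B(x,k+2\eps)$ for all $k$, which rules out \eqref{E:M2}.
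\end{proof}

We do not know whether \eqref{E:M2} also fails on a dense set.

\subsection{Outline of the proof}
The closest earlier constructions are Hedlund's metrics on the three-torus \cite{Hed} and their generalizations by Bangert \cite{Ban90}, Ammann \cite{Amm} and Babenko--Balacheff \cite{BB}. They force minimizers into thin tubes around disjoint loops, and they control each change of tube up to a bounded error. We need no error at all, however often a minimizer changes tube. Making a graph short does not achieve this, because geodesics cannot branch and so cut the corners at its vertices.

The first step, in Section \ref{S:basic}, replaces a graph by the suspension of a horseshoe \cite{Sma}, in which every admissible edge path has an orbit of its own. A closed $1$-form calibrates all these orbits at once, as in Sullivan's description of geodesible flows \cite{Sul}. Their lengths are then exactly sums of edge weights.

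The second step, in Section \ref{S:track}, finds a finite graph that carries all minimizers, although leaving it is only slightly more expensive than following it. We make a dense finite family of geodesic segments slightly cheap and add the locally optimal connections between them.

In the third step we round the weights to rational numbers. Compactness shows that shortest loops stay close to admissible edge paths, and the calibration then gives their lengths exactly. Theorem \ref{T:word} needs only the first step and is proved in Section \ref{S:word}.

\subsection{A word on notation}
Throughout, $n=\dim M\ge3$ and paths are Lipschitz. Norms $|\cdot|$, angles and the distance $d$ on $\Mt$ refer to a background metric $g_0$ unless a subscript says otherwise. Metrics and paths keep their names when lifted to $\Mt$. Balls are closed. A \emph{line} is a path $\R\to\Mt$, parameterized by the length under discussion, all of whose compact subarcs are minimizing.

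\section{Basic notions}\label{S:basic}

\subsection{Tracks}
By a \emph{closed $1$-form up to sign} we mean a collection of locally defined smooth closed $1$-forms that agree on overlaps up to a locally constant sign.

\begin{definition}
A \textbf{track} $(G,\omega)$ is an embedded finite graph $G\subset M$ with smooth edges, together with a closed $1$-form up to sign $\omega$ on a neighborhood of $G$. We require $\omega(v)\ne0$ for every unit vector $v$ tangent to an edge, including the one-sided tangents at vertices.
\end{definition}

Local primitives of $\omega$ are called \textbf{heights}. The \textbf{weight} of a path in $G$ is $\int|\omega|$. The path is \textbf{legal} if heights are strictly monotone along it. For a loop this is also required at its base point.

\subsection{Horseshoes along a track}

\begin{lemma}\label{L:tubes}
Let $(G,\omega)$ be a track with $|\omega(v)|>1/\kappa$ for all unit tangents $v$ to edges, and let $\eta>0$. Then there is a compact set $\Lambda$ in the $\eta$-neighborhood of $G$, and near $\Lambda$ a smooth vector field $X$, defined up to the same sign as $\omega$, such that
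\[
 \omega(X)=1,\qquad |X|<\kappa,
\]
and the following holds. Every legal path, finite or bi-infinite and parameterized by weight, is uniformly $\eta$-close to an integral curve of $\pm X$ in $\Lambda$. For a legal loop this curve can be taken closed, with the same period.
\end{lemma}
\begin{proof}
Center coordinates $(t,z)\in\R\times\R^{n-1}$ at each vertex so that $\omega=\pm dt$ and $|\partial_t|<\kappa$. For instance, take $\partial_t$ tangent to one of the edges. A half-edge is \emph{upper} or \emph{lower} according to the sign of $t$ on it. Fix $0<\lambda\ll b\ll\eta$, and consider the square $[-\lambda,\lambda]^2$ in the $(z_1,z_2)$-plane of $\{t=0\}$. Assign to the upper half-edges disjoint strips $I\times[-\lambda,\lambda]$, and to the lower ones disjoint strips $[-\lambda,\lambda]\times J$, where $I,J\subset(-\lambda,\lambda)$ are compact intervals. Each upper strip crosses each lower strip.

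Parameterize an edge $e$ by weight. We replace it by a nearby curve $c_e$, with the same height at each time and speed less than $\kappa$, which joins the centers of its two strips and is parallel to $\partial_t$ for time $b$ at either end. To do this at an upper half-edge $z=z_e(t)$ whose strip has center $z_0$, use $z=z_0+z_e(\max(t-b,0))$, round the corner, and interpolate back to $z_e$ over a fixed interval. Lower half-edges are treated in the same way. Since $n-1\ge2$, a small perturbation in the $z$-directions makes the curves $c_e$ embedded and pairwise disjoint.

Choose coordinates $(t,z)$ along $c_e$ with $\omega=\pm dt$ and $c_e=\{z=0\}$. Near the ends let them agree with the vertex coordinates, up to a translation and the sign of $t$. Define a tube by
\[
 \Phi_e(t,u,s)=\big(t,\;uA(t)+sB(t)\big),\qquad (u,s)\in[-1,1]^2,
\]
where $A(t),B(t)\in\R^{n-1}$ are linearly independent and constant near the ends. We require that the initial face is the first strip of $e$, with $B$ along its long side, and that the final face is the second strip, with $A$ along its long side. These two frames can be joined, after changing the sign of $A$ at one end if necessary. Shrink $A$ and $B$ during the first and last $b$ units of time, with derivatives $O(\lambda/b)$. In between make them so $C^1$-small that the tubes are embedded, meet only in their end faces, and satisfy $|\partial_t\Phi_e|<\kappa$. Note that reversing $e$ merely exchanges the roles of $u$ and $s$.

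Let $\Lambda$ be the union of the tubes and put $X=\partial_t\Phi_e$. Near the squares this is the vertical field $\pm\partial_t$. Hence $X$ extends smoothly to a neighborhood of $\Lambda$, with $\omega(X)=1$ and $|X|<\kappa$.

When a legal path passes from $e$ to $f$, one of the two half-edges is upper and the other is lower, so their strips cross. The intersection is $I'\times[-1,1]$ in the coordinates of $e$ and $[-1,1]\times J'$ in those of $f$. The change of coordinates has the form $(u,s)\mapsto(\varphi(u),\psi(s))$, where $\varphi^{-1}$ and $\psi$ are affine contractions of $[-1,1]$ into itself. Nested intervals now give an integral curve through any legal sequence of tubes. For a bi-infinite sequence this curve is unique, so it is periodic if the sequence is.
\end{proof}

\subsection{Calibrating metrics}
Given $\omega$ and $X$ with $\omega(X)=1$, define a Riemannian metric by
\[
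 g_X(v,v)=\omega(v)^2+|v-\omega(v)X|^2 .
\]
It does not depend on the common sign of $\omega$ and $X$, and it satisfies
\begin{equation}\label{E:cal}
 g_X\ge\omega^2,\qquad g_X(X,X)=1 .
\end{equation}
If $|\omega|=|X|=1$, then $X$ is dual to $\omega$ and $g_X=g_0$. By continuity, if $|\omega|,|X|\le\kappa$, then $g_X$ tends to $g_0$ uniformly as $\kappa\to1$.

\section{A finite graph carries all minimizers}\label{S:track}
Fix a small $\theta>0$. Put $\kappa=1+\theta^{1/4}$, and let $a$ be one hundredth of the injectivity radius of $g_0$.

\subsection{Lanes and hops}
Choose geodesic segments $\sigma_1,\dots,\sigma_N$ of length $a$ in $M$, and \textbf{prices} $p_i\in(1-2\theta,1-\theta)$. We call the segments and their lifts \textbf{lanes}. If their initial vectors are dense enough, then the following open condition holds:
\begin{itemize}
\item[(L)] The two endpoints of any geodesic segment of length $a$ in $\Mt$ are at distance less than $\theta a/8$ from the two endpoints of some lane.
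\end{itemize}
For different oriented lanes $\sigma,\sigma':[0,a]\to\Mt$ at distance at most $2a$, with prices $p,p'$, set
\[
 H(x,y)=px+d\big(\sigma(x),\sigma'(y)\big)-p'y,\qquad(x,y)\in[0,a]^2 .
\]
By the choice of $a$, these two lanes cover different segments $\sigma_i$. If they are disjoint, then $H$ extends smoothly to a neighborhood of the square. Call a point of a closed face of the square (a corner, a side, or the square itself) \emph{critical} if the differential of $H$ along that face vanishes there. The geodesic from $\sigma(x)$ to $\sigma'(y)$ is then a \textbf{critical hop}.

\begin{lemma}\label{L:generic}
After arbitrarily small changes of the lanes and prices, and a $C^\infty$-small change of $g_0$ away from the lanes, the following holds. The lanes are pairwise disjoint. The critical hops between lanes at distance at most $a$ project to finitely many segments in $M$. Their interiors are disjoint from each other and from the lanes.
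\end{lemma}
\begin{proof}
Since $n\ge3$, for almost every choice of initial vectors the lanes are disjoint, even when prolonged by $10a$ at both ends. By Sard's theorem, applied to the differential of $d(\sigma(x),\sigma'(y))$ along each face, for almost all prices every critical point is non-degenerate along its face. So there are finitely many critical hops.

The critical hops between $\sigma_i$ and $\sigma_j$ depend only on these two lanes and their prices, and almost every third lane misses them. By Fubini's theorem we may therefore assume that no critical hop meets a third lane. It does not meet one of its own lanes a second time, since it would then lie on the prolongation of that lane. Consequently two different critical hops cannot overlap along a segment, and there are only finitely many interior crossings.

We remove these one at a time by a standard perturbation, compare \cite{Rad}. On a hop $e$, take two short arcs just before and just after the crossing that meet no other critical hop. Replace $e$ by a $C^\infty$-close curve which agrees with $e$ up to the first arc and from the second arc on, and which between the arcs is a geodesic missing all other critical hops. This curve is a geodesic after a $C^\infty$-small conformal change supported near the two arcs: take a factor equal to $1$ on the curve, with normal derivative chosen to cancel the geodesic curvature. The new hop has the same endpoints and end directions, so it is still critical. The other hops are unaffected, and by non-degeneracy no new critical points appear.
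\end{proof}

Fix such data. A hop between lanes at distance at most $a$ is \textbf{selected} if, for some orientations, it comes from a local minimum $(x,y)$ of $H$ on the square with $x>0$ and $y<a$. Selected hops are critical. If $\beta,\beta'$ are the angles of a selected hop with $\sigma,\sigma'$, then the first variation formula gives
\begin{equation}\label{E:snell}
 \cos\beta\ge p\ \text{ with equality if }x<a,\qquad \cos\beta'\ge p'\ \text{ with equality if }y>0 .
\end{equation}

Let $G\subset M$ be the union of the lanes and the selected hops, and let $\Gt\subset\Mt$ be its preimage. Then $G$ is an embedded finite graph with geodesic edges, whose vertices are the endpoints of lanes and hops. By \eqref{E:snell}, the edges at a vertex lie in a narrow double cone around the lane through it. A path in $G$ is called legal if it never reverses inside an edge, and passes at each vertex from one half of this cone to the other. This will agree with the legality defined by the forms constructed in Section \ref{S:main}.

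For a small $\varrho\in(0,\theta a/4)$, define a length functional by
\[
 \ell(c)=\int w(c)\,|\dot c|,\qquad
 w=\begin{cases}
 p_i&\text{on the lane }\sigma_i,\\
 1+\varrho/|e|&\text{on the interior of a selected hop $e$ of length $|e|$},\\
 \kappa&\text{off }G.
 \end{cases}
\]
Thus a selected hop costs its length plus a toll $\varrho$. We take $\varrho$ so small that $w\le\kappa$, and write $d_\ell$ for the induced distance on $\Mt$. The aim of this section is the following.

\begin{proposition}\label{P:legal}
If $\varrho$ is small enough, then every $\ell$-line is a legal path in $\Gt$, and every $\ell$-shortest loop in a non-trivial free homotopy class is a legal loop in $G$.
\end{proposition}

\subsection{Comparison with chains}
A \emph{ride} is a subsegment of a lane, possibly a point. A \emph{hop} is any minimizing geodesic segment of $\Mt$ with endpoints on lanes. A \textbf{chain} is a path made of rides and hops in alternation, which either is a loop in $M$ or begins and ends with a ride. Its \textbf{cost} is obtained by charging price times length for each ride, and length plus $\varrho$ for each hop, whether selected or not. Let $m(x,y)$ be the least cost of a chain between two points on lanes, and let $m(\alpha)$ be the least cost of a closed chain in the class $\alpha$. These minima exist because the cost bounds the number of hops.

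\begin{lemma}\label{L:compare}
Let $\varrho$ be small. Every path $c$ in $\Mt$ with endpoints on lanes can be replaced by a chain with the same endpoints and cost at most $\ell(c)$. The inequality is strict unless $c$ is itself that chain. The same holds for non-contractible loops that meet a lane, within their free homotopy class.
\end{lemma}
\begin{proof}
Consider the excursions of $c$ away from the lanes. Only finitely many of them join different lanes. Each remaining piece of $c$ begins and ends on one lane and meets no other. It is therefore at least as expensive as the ride between its endpoints, and strictly more expensive unless it is that ride.

Now take an excursion from a lane $\sigma$ to another lane. Define $f$ on $\Gt$ to be $0$ on $\sigma$, to grow affinely from $0$ to $1$ along each selected hop issuing from $\sigma$, and to be $1$ elsewhere. Different edges leave a vertex in different directions. So $f$ is $K$-Lipschitz for $d$, with $K$ independent of $\sigma$ and $\varrho$. Extend it to $\Mt$ with the same constant, and assume $\varrho K<\kappa-1$. Then almost everywhere along the excursion
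\[
 w(c)\,|\dot c|\ \ge\ |\dot c|+\varrho\,|(f\circ c)'| ,
\]
with strict inequality wherever $c$ moves off $\Gt$. Hence the $\ell$-length of the excursion is at least the cost of the hop between its endpoints, and equality holds only if the excursion is a selected hop.
\end{proof}

By (L), a geodesic subsegment of length $a$ can be rerouted through a lane. This saves at least
\begin{equation}\label{E:save}
 \theta a-\theta a/4-\varrho\ \ge\ \theta a/2 .
\end{equation}

\begin{lemma}\label{L:cheapest}
A cheapest closed chain in a non-trivial class is a legal loop in $G$. A cheapest chain between two points is legal if its first and last rides have positive length. For all $x,y$ on lanes,
\begin{equation}\label{E:dm}
 m(x,y)\le d_\ell(x,y)\le m(x,y)+2\kappa a .
\end{equation}
\end{lemma}
\begin{proof}
In a cheapest chain every hop is shorter than $a$, by \eqref{E:save}. It joins different lanes, since otherwise a ride would be cheaper. In particular, a cheapest non-contractible closed chain has at least two hops. A ride between two hops has positive length, since otherwise merging the hops would save at least $\varrho$.

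Suppose that a hop has rides of positive length on both sides, and orient the two lanes along these rides. Sliding the endpoints of the hop changes the cost exactly as it changes $H$. So the hop is selected, and both junctions are legal by \eqref{E:snell}. This proves the first two assertions.

In any cheapest chain, all hops except possibly the first and the last are selected, and these two have $\ell$-length at most $\kappa a$. This gives the second inequality in \eqref{E:dm}. The first is Lemma \ref{L:compare}.
\end{proof}

\subsection{Proof of Proposition \ref{P:legal}}
Let $c$ be an $\ell$-shortest loop in $\alpha$. By Lemma \ref{L:cheapest}, $\ell(c)\le m(\alpha)$. Applying \eqref{E:save} to a shortest closed geodesic gives $m(\alpha)<L_{g_0}(\alpha)$. Since $w\ge1$ off the lanes, $c$ must meet a lane. By Lemma \ref{L:compare}, $c$ is then a cheapest closed chain, so it is legal.

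Now let $c$ be an $\ell$-line. Applying \eqref{E:save} repeatedly along a minimizing geodesic, and then \eqref{E:dm}, gives
\[
 d_\ell(x,y)\le(1-\theta/2)\,d(x,y)+\mathrm{const}\qquad\text{for all }x,y\in\Mt.
\]
An arc that misses the lanes has $\ell$-length at least the $d$-distance between its ends. So the arcs of $c$ that miss the lanes have bounded length. Hence $c$ has a bi-infinite sequence of excursions that join different lanes. Let $x_i$ be the point where the $i$-th one ends, and $y_i$ the point where the next one begins. For $i<j$ put
\[
 \Delta(i,j)=d_\ell(x_i,y_j)-m(x_i,y_j)\ \in[0,2\kappa a].
\]

Let $P$ be any cheapest chain from $x_i$ to $y_j$. Prefix to it the ride from $x_{i-1}$ to $y_{i-1}$ and the hop from $y_{i-1}$ to $x_i$. By the proof of Lemma \ref{L:compare}, these cost at most the $\ell$-length of the corresponding arc of $c$. Since $c$ is a line, it follows that $\Delta(i-1,j)\ge\Delta(i,j)$. If the first ride of $P$ is a point, then two hops can be merged, and
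\begin{equation}\label{E:jump}
 \Delta(i-1,j)\ge\Delta(i,j)+\varrho .
\end{equation}
The same statements hold at the other end.

So $\Delta$ is bounded and grows with the interval $[i,j]$. For all sufficiently large intervals it therefore exceeds $\sup\Delta-\varrho$. For these, \eqref{E:jump} and its counterpart at $j$ are impossible. Thus every cheapest chain from $x_i$ to $y_j$ has first and last rides of positive length, and is legal by Lemma \ref{L:cheapest}. Its cost equals its $\ell$-length, so $\Delta(i,j)=0$. By Lemma \ref{L:compare}, the arc of $c$ from $x_i$ to $y_j$ is itself a cheapest chain. Hence it is legal. \qed

\section{Proof of the main result}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:dense}]
We keep the notation of Section \ref{S:track}. The parameters are chosen in the order $\theta$, $G$, $\varrho$, and then a large integer $j$. The small change of $g_0$ in Lemma \ref{L:generic} is harmless for the statement. There are five steps.

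\bigskip

\textsc{Step 1:} We construct closed $1$-forms up to sign $\omega_j$, on a fixed neighborhood $W$ of $G$, such that:
\begin{enumerate}[label=(\roman*)]
\item $|\omega_j|<\kappa$ on $W$, and $|\omega_j(v)|>1/\kappa$ for unit tangents $v$ to edges;
\item the legal paths of the track $(G,\omega_j)$ are those of Section \ref{S:track};
\item as $j\to\infty$, suitably normalized heights $\tau_j$ converge uniformly to Lipschitz functions $\tau$ whose derivative along each edge is $\pm w$;
\item every edge has rational $\omega_j$-weight.
\end{enumerate}

Take normal coordinates $x$ at a vertex, so that the edges are rays, and let $t$ be the linear coordinate along the lane. On $G$ near the vertex define $\tau=\sgn(t)\,w\,|x|$. We claim that $\tau-t$ has Lipschitz constant $O(\sqrt\theta)$ there, with an absolute implied constant, once $\varrho$ is small.

The edges lie in the double cone $|t|\ge(1-2\theta)|x|$, on which $\sgn(t)|x|-t$ has Lipschitz constant $O(\sqrt\theta)$. It remains to consider $\sgn(t)(w-1)|x|$. On the hops, $w-1\to0$ as $\varrho\to0$, while the angles between the edges do not depend on $\varrho$. On the lane, $|w-1|\le2\theta$. By the equality cases of \eqref{E:snell}, a half-edge of the lane makes an angle of at least $\arccos(1-\theta)\ge\sqrt\theta$ with every hop at that vertex. The claim follows.

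Extend $\tau-t$ to a neighborhood of the vertex with the same Lipschitz constant. Along the interior of an edge, take a primitive of $w$ and compose it with the nearest point projection. These local functions agree on $G$ up to signs and additive constants. Align them accordingly and patch them with a partition of unity. If $W$ is thin enough, then the terms containing derivatives of the partition are negligible. The gradient of the resulting $\tau$ is therefore, up to sign, within $O(\sqrt\theta)$ of the unit tangents of the nearby edges.

Mollifying the vertex pieces before patching gives smooth $\tau_j\to\tau$ with the same gradient estimate. Since $\sqrt\theta\ll\kappa-1$ for small $\theta$, the forms $\pm d\tau_j$ satisfy (i)--(iii). To obtain (iv), add across the middle of each edge a multiple of the differential of a smooth step function of $\tau$. These multiples can be chosen to tend to $0$ as $j\to\infty$.

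\bigskip

\textsc{Step 2:} We define the metrics $g_j$.

\medskip

Apply Lemma \ref{L:tubes} to $(G,\omega_j)$ with $\eta=1/j$, obtaining $\Lambda_j$ and $X_j$. Let $\chi_j:M\to[0,1]$ be smooth, equal to $1$ on $\Lambda_j$, and supported within distance $2/j$ of $G$ in the common domain of $\omega_j$ and $X_j$. Set
\[
 g_j=\chi_j\,g_{X_j}+(1-\chi_j)\,\kappa^2g_0 .
\]
If $\theta$ is small, then $(1-\eps)g_0\le g_j\le(1+\eps)g_0$ for all $j$, where we may assume $\eps<1$. By \eqref{E:cal} and (i),
\begin{equation}\label{E:lower}
 g_j\ge\omega_j^2\quad\text{on }W .
\end{equation}
Furthermore, every legal path or loop is $1/j$-close to a path or loop whose $g_j$-length equals its $\omega_j$-weight.

\bigskip

\textsc{Step 3:} We show that limits of $g_j$-minimizers are $\ell$-minimizers.

\medskip

Let $c_j$ be paths of unit $g_j$-speed that converge uniformly to $c$. On the open set of times where $c\notin G$, we have $\kappa|\dot c|\le1$ almost everywhere. Near any other time, \eqref{E:lower} shows that $\tau_j\circ c_j$ is $1$-Lipschitz, hence so is $\tau\circ c$. At almost every time with $c\in G$ we have $|(\tau\circ c)'|=w|\dot c|$. Therefore
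\begin{equation}\label{E:lsc}
 w(c)\,|\dot c|\le1\quad\text{almost everywhere.}
\end{equation}

Next let $D$ be a locally uniform limit of a subsequence of the distances $d_{g_j}$. Paths can be pushed off $\Gt$, so $D\le\kappa d$. By Step 2, $D(x,y)\le|\tau(x)-\tau(y)|$ for $x,y$ on a common edge. Thus the metric speed with respect to $D$ of any path $c$ is at most $w(c)|\dot c|$ almost everywhere, as one sees on each edge by passing to density points. Hence $D\le d_\ell$.

Together with \eqref{E:lsc}, this shows that a limit of unit speed $g_j$-minimizing segments is $\ell$-minimizing and parameterized by $\ell$-length. In the same way, a limit of $g_j$-shortest loops in a fixed class is $\ell$-shortest in that class.

\bigskip

\textsc{Step 4:} We show that, given $R,\zeta>0$, the following holds for all large $j$. Every unit speed arc of length $R$ in a lift of any $g_j$-shortest non-contractible loop is uniformly $\zeta$-close to a legal path parameterized by $\ell$-length.

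\medskip

Otherwise there are lifts $c_j:\R\to\Mt$, for a sequence of indices $j\to\infty$, that violate this on $[0,R]$. After applying deck transformations and passing to a subsequence, they converge locally uniformly to a path $c$. Every arc of $c_j$ of at most one period is minimizing, since otherwise the loop could be shortened in its class. By Step 3, if the periods tend to infinity, then $c$ is an $\ell$-line. If they stay bounded along a subsequence, then we may assume that the class is constant, and $c$ covers an $\ell$-shortest loop. In both cases $c$ is legal by Proposition \ref{P:legal}, which is a contradiction.

\bigskip

\textsc{Step 5:} We show that $g_j$ is arithmetic for large $j$.

\medskip

Apply Step 4 with $R$ equal to four times the largest $\ell$-length of an edge, and with $\zeta$ small compared to the geometry of $G$ and $W$. Fix such a $j$, and let $c$ be a $g_j$-shortest loop in a non-trivial class $\alpha$. The legal paths that approximate overlapping arcs of $c$ run through the same edges on the overlap. So $c$ stays in $W$ and follows a legal edge loop $e_1\cdots e_k$ in the class $\alpha$. Let $w_i$ be the $\omega_j$-weight of $e_i$.

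For each $i$, choose a time during the passage along $e_i$ at which $c$ has the same $\omega_j$-height as the point that halves the weight of $e_i$. Between two consecutive chosen times, $c$ stays near the two corresponding half-edges. There $\omega_j$ has a primitive, which is monotone along these half-edges because the junction is legal. By \eqref{E:lower}, this part of $c$ has length at least $(w_i+w_{i+1})/2$. Summing over $i$ gives
\[
 L_{g_j}(\alpha)\ge w_1+\dots+w_k .
\]
By Step 2 the class $\alpha$ contains a loop of exactly this length, so equality holds. The finitely many edge weights are rational and have a common denominator $q$. Therefore $L_{g_j}(\alpha)\in q^{-1}\Z$ for every $\alpha$.
\end{proof}

\section{Examples from word metrics}\label{S:word}
Here we prove Theorem \ref{T:word}. Fix any background metric $g_0$.

\subsection{Construction}
Choose a point $o$ with coordinates $(t,z)$ around it. For each $s\in S$ take a loop at $o$ that represents $s$, leaves into $\{t>0\}$ and returns from $\{t<0\}$, transversely to $\{t=0\}$. As $n\ge3$, these loops can be chosen to form an embedded rose $G$. Extend $dt$ along them to a closed form $\omega$, so that $(G,\omega)$ is a track whose edges have weight $1$. Every word in $S$ defines a legal path. Measured by weight, the preimage $\Gt$ is the Cayley graph of $\Gamma$, with doubled edges.

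Apply the construction of Lemma \ref{L:tubes}, with $\kappa$ large and $\eta$ small. Let $Q=\{t=0,\ |z|\le2\lambda\}$, a disc containing the square. Let $\Lambda_0$ be the compact set of points whose whole $X$-orbit stays in $\Lambda$. Every point of $\Lambda_0\cap Q$ lies in both an upper and a lower strip.

We define a Lipschitz map $\pi:U\to G$ on a small neighborhood $U$ of $\Lambda\cup Q$. Near the tube of $e$ put $\pi(t,z)=e(t)$. Near $Q$, choose cutoffs $\chi_e(z)\in[0,1]$ with disjoint supports, equal to $1$ near the upper strips. For $t\ge0$ put $\pi(t,z)=e(t\chi_e(z))$ on the support of $\chi_e$, and $\pi=o$ elsewhere. Treat $t\le0$ in the same way, using the lower strips. Then $\pi$ is close to the inclusion and $\pi(Q)=\{o\}$. Moreover
\[
 |d\pi|=|\omega|\ \text{ near }\Lambda_0,\qquad |d\pi|\le|dt|+O(|t|)\,|dz|\ \text{ near }Q .
\]
Fix a compact neighborhood $U'\subset U$ of $\Lambda\cup Q$. For any $K$, a partition of unity gives a smooth metric $g$ such that:
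\begin{enumerate}[label=(\roman*)]
\item $g=g_X$ near $\Lambda_0$;
\item $\pi:(U,g)\to G$ does not increase lengths;
\item $g\ge K^2g_0$ outside $U'$;
\item $g\le C(dt^2+dz^2)$ along $Q$, with $C$ independent of $\lambda$ and $K$.
\end{enumerate}
By (iv) we may assume that $\lambda$ was chosen so that $Q$ has intrinsic $g$-diameter at most $\eps/4$.

\subsection{Lengths}
Lift $\pi$ equivariantly to the preimage of $U$. There is a constant $C_1$, independent of $K$, with
\[
 d_{\Gt}(\pi x,\pi y)\le C_1\big(d(x,y)+1\big).
\]
An excursion from $U'$ that leaves $U$ has $g_0$-length $L$ bounded below by a positive constant. For large $K$, its $g$-length is therefore at least $KL\ge C_1(L+1)$.

Given a path with endpoints over $U'$, or a loop meeting $U'$, replace each such excursion by a shortest path in $\Gt$ between the projections of its ends, and apply $\pi$ to the rest. The result is no longer than the original, and for a loop it lies in the same class. A non-contractible loop that misses $U'$ has $g_0$-length $L$ bounded below, and its class has word length $O(L)$. So it too is at least as long as its word length when $K$ is large. This proves
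\[
 L_g(\alpha)\ge|\alpha|_S,\qquad d_g(Q,\gamma Q)\ge|\gamma|_S,
\]
where $Q$ and $o\in Q$ now denote fixed lifts.

Conversely, by Lemma \ref{L:tubes} and (i), a word of length $k$ representing $\gamma$ is followed by a closed orbit in $\Lambda_0$ of $g$-length $k$. A lift of this orbit runs from $Q$ to $\gamma Q$. Hence $L_g(\alpha)=|\alpha|_S$, and every point of $\gamma Q$ is within $|\gamma|_S+\eps/2$ of $o$. This proves (a) and (b). All these estimates persist if $g$ is increased away from $\Lambda_0\cup Q$.

\subsection{Volume}
We use this freedom to place almost all the volume next to $Q$. Let $\varphi$ and $\psi$ be non-zero bump functions with values in $[0,1]$, where $\varphi$ is supported in $(0,1)$ and $\psi$ is supported in the interior of $Q$ away from the square. For small $\mu>0$ put
\[
 \hat g=g+\Big(\frac{\eps}{4\mu}\,\varphi(t/\mu)\,\psi(z)\Big)^2(dt^2+dz^2).
\]
The support $E$ of the added term misses $\Lambda\cup Q$, so $\hat g$ satisfies (a) and (b). Vertical segments join each point of $E$ to $Q$ with $\hat g$-length at most $\eps/2$. The $\hat g$-volume $V$ of $E$ is at least a constant times $\mu^{1-n}$.

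Every point of the lift $\gamma E$ has $\hat g$-distance from $o$ between $|\gamma|_S-\eps/2$ and $|\gamma|_S+\eps$. Let $N(k)$ be the number of elements with $|\gamma|_S\le k$. Then $B(o,k+\eps)$ contains $N(k)$ lifts of $E$, and $B(o,k+1-\eps)$ meets no others. The part of the latter ball outside these lifts lies in the $g$-ball of radius $k+1$, and there $\hat g=g$. Its volume is thus at most $\vol_g(M)\,N(k+k_0)\le \vol_g(M)\,N(k_0)N(k)$, for an integer $k_0$ that depends on $g$ but not on $\mu$. Consequently, for the metric $\hat g$ and all $k\ge0$,
\[
 \frac{\vol B(o,k+1-\eps)}{\vol B(o,k+\eps)}\le1+\frac{\vol_g(M)\,N(k_0)}{V}.
\]
For small $\mu$ the right hand side is at most $1+\eps$. So $\hat g$ also satisfies (c), and Theorem \ref{T:word} is proved. \qed

\end{document}
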